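\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}
\newcommand{\pos}[1]{[#1]_+}

\title{An Exact Criterion for Bubble Necessity\\ with Incomplete Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on primitives for every equilibrium to contain a rational bubble. The setting is an exchange economy with a long-lived asset that cannot be shorted, finite or infinite lives, heterogeneous preferences and beliefs, and uninsurable, nonstationary risk. When no class of households is negligible, the equilibrium prices coincide, up to a constant factor, with the solutions of one scalar equation built from dividends and autarky marginal rates of substitution. The least solution decides whether bubbles are necessary. The greatest decides whether they are possible, and yields an exact condition for fiat money to have value. In the Bewley model with a continuum of households, aggregate shocks, any risk aversion, and a declining dividend share, bubbles are necessary if and only if an explicit spectral radius is at least one.
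\end{abstract}

\section{Introduction}

An asset carries a rational bubble when it sells for more than the present value of its dividends, and bubbles are \emph{necessary} when this happens in every equilibrium. Which economies have this property? \citet{HT} prove that in two-period overlapping generations (OLG) economies it suffices to have
\begin{equation}
R<G_d<G, \label{eq:HT}
\end{equation}
where $R$ is the interest rate under autarky and $G_d,G$ are the growth rates of dividends and of the economy. They also study two special models with infinitely lived agents, with logarithmic and quasi-linear utility. None of these models has aggregate risk. By contrast, the no-bubble theorem of \citet{SW} allows arbitrary lifetimes, arbitrary uncertainty, and incomplete markets. This paper characterizes necessity in a class of economies with all three features.

The obstacle is that such economies cannot be solved. Prices depend on the wealth distribution, the constraints that bind change over time, and there may be many equilibria, not all of them recursive. We show that none of this matters for the question at hand. Let $d_t$ be the dividend divided by the size of the economy, and let $m^h_{t+1}$ be the growth-adjusted discount factor of household $h$ \emph{when it consumes its endowment}. Consider the equation
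\begin{equation}
v_t=\max_h \E_t^h\left[m^h_{t+1}\frac{v_{t+1}+d_{t+1}}{1+v_{t+1}+d_{t+1}}\right], \label{eq:intro}
\end{equation}
whose coefficients are all exogenous. Our main result (Theorem \ref{thm:equiv}) states that every detrended equilibrium price lies within a constant factor of some solution of \eqref{eq:intro}, and that every solution lies within the same factor of some equilibrium price. One constant serves for all dates, events, and equilibria. Whether a price contains a bubble depends on the summability of dividend yields, which a constant factor cannot change. Hence bubbles are necessary exactly when the yields computed from the least solution are summable (Theorem \ref{thm:necessity}).

The equation has a simple reading. The maximum says that the asset passes to whoever wants it most. The denominator says that an asset that is large relative to the economy lowers the marginal utility of those who cash it in. With two-period lives the owner cashes in at once. With long lives she may hold on for many periods, and the main step of the proof shows that the loss can nevertheless be charged period by period.

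After two examples in \S\ref{sec:example}, we state these results in \S\ref{sec:general}. They imply that \eqref{eq:HT} remains sufficient with arbitrary lifetimes and heterogeneity, and they give an exact condition for a monetary equilibrium to exist. In \S\ref{sec:robust} we turn to the Bewley model with a continuum of infinitely lived households and both idiosyncratic and aggregate shocks. If dividends grow more slowly than the economy, bubbles are necessary if and only if $\rho\ge1$, where $\rho$ is the largest spectral radius in an explicit finite family of matrices (Theorem \ref{thm:bewley}). Without aggregate shocks, $\rho=G_d/R$.

\paragraph{Related literature}
Rational bubbles go back to \citet{Samuelson} and \citet{Bewley}, and \citet{Kocherlakota} and \citet{SW} identify general obstructions to them. Their necessity appears in an example of \citet{Wilson} and in \citet{Tirole}, whose statement is corrected by \citet{PTa,PTb}. Since \citet{HT}, \citet{BLP26} have weakened the sufficient condition in deterministic two-period OLG exchange economies and described the whole equilibrium set under stationary endowments. Necessity has also been proved in particular growth models, with aggregate risk by \citet{HTland} and \citet{HK}, and with leverage by \citet{HJT}. \citet{BLP22} construct bubbly equilibria with infinitely lived agents under certainty.

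The closest general result is that of \citet{BC}. In collateral economies that include incomplete markets, they show that under a gains-from-trade hypothesis liquidity does not vanish as assets become scarce, so that bubbles appear in the limit. Our lower bound on prices (Lemma \ref{lem:lower}) and the sufficiency half of Theorem \ref{thm:bewley} express the same force. What is new here, to our knowledge, is the matching upper bound, the resulting equivalence with \eqref{eq:intro}, and the exact criteria.

We borrow several ideas. Pricing by the highest valuation is from \citet{HarrisonKreps}, and \citet{KMS} apply it at autarky to assets in zero supply. The use of dividend yields is due to \citet{Montrucchio}. Dominant roots appear in \citet{AP}, and their maximization over policies in \citet{HM}. Our condition for valued money is a relative of the inefficiency criteria of \citet{Cass}, \citet{BS}, \citet{CG}, and \citet{BR}, and has the form of the transience criterion of \citet{Lyons}.

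\section{Definition and characterization of bubbles under uncertainty}\label{sec:prelim}

Aggregate uncertainty is described by an event tree with root $0$. A node $s$ has date $|s|$, predecessor $s^-$ (if $s\ne0$), and a finite nonempty set $s^+$ of immediate successors. A \emph{path} is a sequence $\omega=(s_0,s_1,\dotsc)$ with $s_0=0$ and $s_{t+1}\in s_t^+$. For a probability measure $Q$ on paths, $Q(s)$ is the probability of passing through $s$.

An asset pays $D_s\ge0$ and has ex-dividend price $P_s\ge0$. \emph{State prices} are numbers $q_s>0$ with $q_0=1$ and
\begin{equation}
q_sP_s=\sum_{s'\in s^+}q_{s'}(P_{s'}+D_{s'}). \label{eq:q}
\end{equation}
The associated fundamental value is $V(q)\coloneqq\sum_{s\ne0}q_sD_s$, and \eqref{eq:q} gives
\begin{equation}
P_0-V(q)=\lim_{n\to\infty}\sum_{|s|=n}q_sP_s\ge0. \label{eq:B}
\end{equation}
With incomplete markets $q$ is not unique. Like \citet{SW}, we look for conclusions that do not depend on its choice.

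\begin{defn}
The price is \emph{fundamental} if $P_0=V(q)$ for all state prices $q$, \emph{bubbly} if $P_0>V(q)$ for all $q$, and \emph{uniformly bubbly} if $P_0>\sup_qV(q)$.
\end{defn}

Without aggregate risk the last two notions agree and are the negation of the first. The next lemma adapts the argument of \citet{Montrucchio}.

\begin{lem}\label{lem:bubble}
Suppose $P_s>0$ for all $s$, and let $\Sigma(\omega)\coloneqq\sum_{t\ge1}D_{s_t}/P_{s_t}$. The price is
\begin{enumerate}
\item fundamental if and only if $\Sigma=\infty$ on every path;
\item bubbly if and only if $\Sigma<\infty$ on all paths through some node;
\item uniformly bubbly if and only if $\Sigma$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi_s$ be the product of $1+D/P$ over the nodes from date 1 to $s$, and let $\Pi(\omega)$ be its limit along $\omega$. Then $1+\Sigma\le\Pi\le\exp\Sigma$. Put $Q(s)=q_sP_s\Pi_s/P_0$. Equation \eqref{eq:q} becomes $Q(s)=\sum_{s'\in s^+}Q(s')$, so state prices correspond one-to-one to probability measures on paths that charge every node. By \eqref{eq:B} and dominated convergence, $P_0-V(q)=P_0\E^Q[1/\Pi]$. Such a measure can put mass arbitrarily close to one on any given path, which proves (i) and (iii). If $\Pi<\infty$ on all paths through some node, the expectation is always positive. Otherwise, choose through each node a path with $\Pi=\infty$. A measure that is concentrated on these countably many paths and charges each of them makes the expectation zero. This proves (ii).
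\end{proof}

\section{Asset prices in example economies}\label{sec:example}

Throughout, $Y_s>0$ measures the size of the economy, and
\[
p_s\coloneqq P_s/Y_s,\qquad d_s\coloneqq D_s/Y_s,\qquad \phi(x)\coloneqq\frac{x}{1+x}.
\]
The first example shows where \eqref{eq:intro} comes from. The second shows why it is not obvious that the equation has any bearing on other economies.

\subsection{Two-period lives}

An agent born at $s$ has utility $c/Y_s+\beta\E_s\log c'$ and is endowed with $\beta Y_s$ when young and $Y_{s'}$ when old. The young buy the unit supply of the asset, so $c'=Y_{s'}+P_{s'}+D_{s'}$. The first-order condition is
\[
p_s=\beta\E_s\phi(p_{s'}+d_{s'}).
\]
Since $\beta$ is the growth-adjusted autarky discount factor, this is \eqref{eq:intro} exactly. Here the owner consumes less than her endowment today and more tomorrow, so the equilibrium discount factor is below the autarky one.

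\subsection{Infinite lives and concentrated ownership}\label{subsec:rentier}

Now let there be two classes of infinitely lived agents with masses $\mu$ and $1-\mu$, utility $\sum_t\beta^t\log c_t$ with $\beta<1$, and endowment $Y_t=1$. The first class owns the asset, which pays $D_0=1$, $D_1=\mu$, and nothing afterwards. There is an equilibrium without trade in which the owners consume $1+1/\mu$ and then $2$, and $P_0=\beta(1+\mu)/2$. The only solution of \eqref{eq:intro} has $v_0=\beta\mu/(1+\mu)$.

Thus with long lives the equilibrium discount factor can exceed the autarky one. Moreover, $P_0/v_0\to\infty$ as $\mu\to0$, so a uniform comparison requires a limit on the concentration of ownership.

\section{Bubble necessity in economies with incomplete markets}\label{sec:general}

\subsection{Model}\label{subsec:model}

\paragraph{Households}
The households alive at node $s$ are classified by a finite set $H_s$ of \emph{personal histories}. A history $h\in H_s$ has date $|h|=|s|$, population mass $\mu_h>0$, and per capita endowment $y_h>0$ of a perishable good. It has a set $h^+\subset\bigcup_{s'\in s^+}H_{s'}$ of continuations. Either $h^+$ is empty, in which case $h$ is \emph{terminal} (the last period of life), or
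\[
\sum_{h'\in h^+\cap H_{s'}}\mu_{h'}=\mu_h\qquad\text{for every }s'\in s^+.
\]
Several continuations at the same node represent idiosyncratic risk. Each history has at most one predecessor $h^-$, and is \emph{newborn} if it has none. We write $j\succ h$ if $j$ is a strict descendant of $h$. Every $H_s$ contains a nonterminal history.

A household born at $h_0$ has utility $\sum_{h\succeq h_0}u_h(c_h)$. The functions $u_h$ absorb discounting, taste shocks, and subjective probabilities, all of which may differ across households.

\paragraph{Asset and budget constraints}
The asset is in unit supply and cannot be shorted. A \emph{plan} consists of holdings $x_h\ge0$, with $x_h=0$ at terminal histories, and consumption
\begin{equation}
c_h=y_h+(P_s+D_s)x_{h^-}-P_sx_h>0. \label{eq:budget}
\end{equation}
Newborn households have $x_{h^-}=0$, except at the root, where the initial holdings $x_{h^-}\ge0$ satisfy $\sum_{h\in H_0}\mu_hx_{h^-}=1$. A plan is \emph{optimal} if no other plan $\tilde c$ has
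\[
\liminf_{n\to\infty}\sum_{h\succeq h_0,\,|h|\le n}[u_h(\tilde c_h)-u_h(c_h)]>0.
\]
When the utility series converge, this is ordinary maximization.

\paragraph{Equilibrium}
An \emph{equilibrium} consists of prices $P_s\ge0$ and optimal plans such that $\sum_{h\in H_s}\mu_hx_h\le1$ at every node, with equality if $P_s>0$. The goods market then clears; see \eqref{eq:agg}.

\subsection{Existence and characterization of equilibrium prices}

We assume that the following conditions hold for some constant $K\ge1$.

\begin{asmp}\label{asmp:u}
Each $u_h$ is twice continuously differentiable on $(0,\infty)$, with $u_h'>0$ and $1/K\le-cu_h''(c)/u_h'(c)\le K$.
\end{asmp}

\begin{asmp}\label{asmp:imp}
For every $h$, we have $\sum_{j\succ h}u_j'(y_j)y_j\le Ku_h'(y_h)y_h$.
\end{asmp}

\begin{asmp}\label{asmp:size}
For every $s$, we have $\sum_{h\in H_s}\mu_hy_h+D_s\le KY_s$. For every $h\in H_s$ and $h'\in h^+$, we have $\mu_hy_h\ge Y_s/K$ and $\mu_{h'}\ge\mu_h/K$.
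\end{asmp}

Assumption \ref{asmp:u} bounds relative risk aversion, but does not impose gross substitutability. Assumption \ref{asmp:imp} is a form of impatience: at autarky, a household values its own future income at a bounded multiple of its current income. For discounted log utility it says that the discount factor is below one. It places no bound on the market value of the aggregate endowment.

Assumption \ref{asmp:size} says that no class is negligible. It allows finitely many infinitely lived households with fluctuating incomes, as in \citet{Bewley}. It also allows OLG economies with any bounded lifespan and finite-state idiosyncratic risk, and mixtures of the two. It excludes a continuum of infinitely lived households with idiosyncratic risk, which we treat in \S\ref{sec:robust}. No variable is required to be stationary, Markov, or convergent.

For $h\in H_s$ and $s'\in s^+$, define the growth-adjusted autarky state price
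\[
k_h(s')\coloneqq\frac{Y_{s'}}{Y_s}\sum_{h'\in h^+\cap H_{s'}}\frac{u_{h'}'(y_{h'})}{u_h'(y_h)}.
\]
For a nonnegative function $v$ on the tree, define
\[
(Tv)_s\coloneqq\max_{h\in H_s}\sum_{s'\in s^+}k_h(s')v_{s'},\qquad \Gamma v\coloneqq T\phi(v+d).
\]
The precise form of \eqref{eq:intro} is the \emph{autarky equation}
\begin{equation}
v=\Gamma v,\qquad v\ge0. \label{eq:aut}
\end{equation}
The map $\Gamma$ is monotone and continuous under pointwise convergence, and $0\le\Gamma v\le T1$. Hence \eqref{eq:aut} has a least and a greatest solution, given by the monotone limits
\[
\lv=\lim_{n\to\infty}\Gamma^n0,\qquad \uv=\lim_{n\to\infty}\Gamma^n(T1).
\]

\begin{thm}[Equivalence]\label{thm:equiv}
Under Assumptions \ref{asmp:u}--\ref{asmp:size}, there is a constant $C$, depending only on $K$, with the following properties.
\begin{enumerate}
\item For every equilibrium there is a solution $v$ of \eqref{eq:aut} such that
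\begin{equation}
v_s/C\le P_s/Y_s\le Cv_s\qquad\text{for all }s. \label{eq:equiv}
\end{equation}
\item For every solution $v$ of \eqref{eq:aut} there is an equilibrium satisfying \eqref{eq:equiv}.
\end{enumerate}
In particular, an equilibrium exists.
\end{thm}

The proof is in Appendix \ref{sec:proof}. Bounding prices from below is the easier half. Net trades cannot exceed the market value of the asset, so a cheap asset leaves everyone near autarky, and anyone is free to buy it.

For the upper bound we must show that owners value the asset \emph{less} than at autarky, by a proportion of order $P_s/Y_s$. This can fail in a given period, since an owner may neither buy nor sell. We therefore multiply each household's marginal utility by a factor that increases with the ratio of its financial wealth to its human wealth. This factor accounts in advance for the sales that an impatient owner must eventually make. The price weighted by the largest adjusted marginal utility does satisfy the required inequality in every period.

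\subsection{Exact criterion for bubble necessity}

Suppose that every node has a strict descendant with a positive dividend. Then $\lv_s>0$ for all $s$, and we can define from primitives
\[
\Sigma^*(\omega)\coloneqq\sum_{t=1}^\infty\frac{d_{s_t}}{\lv_{s_t}}.
\]

\begin{thm}[Characterization of necessity]\label{thm:necessity}
Let Assumptions \ref{asmp:u}--\ref{asmp:size} hold, and let every node have a strict descendant with a positive dividend. Then every equilibrium
\begin{enumerate}
\item fails to be fundamental if and only if $\Sigma^*<\infty$ on some path;
\item is bubbly if and only if $\Sigma^*<\infty$ on all paths through some node;
\item is uniformly bubbly if and only if $\Sigma^*$ is bounded;
\item satisfies $\inf_sP_s/Y_s>0$ if and only if $\inf_s\lv_s>0$.
\end{enumerate}
With $\uv$ in place of $\lv$, the same statements hold with ``some equilibrium'' in place of ``every equilibrium''.
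\end{thm}

\begin{proof}
By Lemma \ref{lem:bubble}, an equilibrium has one of the four properties exactly when its price $p$ satisfies the corresponding condition stated for $\lv$. Each condition passes from a positive function $v$ to any function that is at least a positive multiple of $v$. By Theorem \ref{thm:equiv}, all equilibria satisfy $p\ge\lv/C$, and one satisfies $p\le C\lv$. Likewise, all satisfy $p\le C\uv$, and one satisfies $p\ge\uv/C$.
\end{proof}

The theorem has three consequences within the class of economies satisfying our assumptions. First, necessity does not depend on who initially owns the asset. Risk aversion, lifetimes, and beliefs matter only through the one-period autarky prices $k_h$.

Second, necessity does not depend on the level of dividends. For $\alpha\in(0,1]$ we have $\phi(\alpha x)\ge\alpha\phi(x)$, so the least solution for dividends $\alpha d$ lies between $\alpha\lv$ and $\lv$.

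Third, adding households (keeping the scale $Y$) never removes necessity, because it can only raise $T$ and hence $\lv$. One non-negligible class with a strong motive to save, whose membership may change over time, can force a bubble regardless of the tastes of everyone else.

\subsection{Applications}

We first return to \eqref{eq:HT}. Without aggregate risk, nodes are dates. Let $R_t$ be the lowest autarky interest rate among households, defined by $(T1)_t=Y_{t+1}/(R_tY_t)$.

\begin{cor}\label{cor:rates}
Let Assumptions \ref{asmp:u}--\ref{asmp:size} hold without aggregate risk. Suppose $R_t\to R$ and $Y_{t+1}/Y_t\to G$ with $R,G\in(0,\infty)$, and $0<G_d\coloneqq\limsup_tD_t^{1/t}<G$. If $R<G_d$, every equilibrium is bubbly and has $\inf_tP_t/Y_t>0$. If $R>G_d$, a fundamental equilibrium exists.
\end{cor}

\begin{proof}
Put $k_t=(T1)_t$, so $k_t\to G/R$. Equation \eqref{eq:aut} reads $\lv_{t+1}+d_{t+1}=\lv_t/(k_t-\lv_t)$. If $R<G_d$, take $\alpha\in(R/G,G_d/G)$. Whenever $t$ is large and $\lv_t$ is small, we have $\lv_{t+1}+d_{t+1}\le\alpha\lv_t$. Thus $\liminf\lv_t=0$ would give $d_t=O(\alpha^t)$, contradicting $\limsup d_t^{1/t}=G_d/G$. Hence $\inf\lv_t>0$, and $\Sigma^*<\infty$ because $\sum d_t<\infty$.

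If $R>G_d$, put $m_t=k_0\dotsm k_{t-1}$. Then $r_t\coloneqq\sum_{n>t}m_nd_n$ is finite and tends to zero, and $\phi(x)\le x$ gives $\lv_t\le r_t/m_t$. Therefore $1+d_t/\lv_t\ge r_{t-1}/r_t$, so $\Sigma^*=\infty$. Apply Theorem \ref{thm:necessity}.
\end{proof}

This extends the OLG theorem of \citet{HT} to arbitrary lifetimes and heterogeneity.\footnote{It does not formally contain their theorem, which permits nonseparable or linear utility and zero endowment in old age.}

We next consider fiat money. An \emph{ownership rule} $\sigma$ selects a nonterminal history $\sigma(s)\in H_s$ at each node. It defines weights by $m^\sigma_0=1$ and $m^\sigma_{s'}=m^\sigma_sk_{\sigma(s)}(s')$ for $s'\in s^+$.

\begin{cor}[Existence of monetary equilibrium]\label{cor:money}
Let Assumptions \ref{asmp:u}--\ref{asmp:size} hold and $D=0$. An equilibrium with $P_0>0$ exists if and only if there are an ownership rule $\sigma$ and a probability measure $Q$ on paths such that
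\begin{equation}
\sum_s\frac{Q(s)^2}{m_s^\sigma}<\infty. \label{eq:energy}
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{thm:equiv}, such an equilibrium exists if and only if $\uv_0>0$. Suppose $v=\uv$ has $v_0>0$. Let $\sigma$ attain the maximum in \eqref{eq:aut} and write $m=m^\sigma$. Define $Q$ by $Q(s')/Q(s)=m_{s'}\phi(v_{s'})/(m_sv_s)$. On nodes with $Q(s)>0$, the quantity $\psi_s=Q(s)/(m_sv_s)$ satisfies $\psi_{s'}=\psi_s/(1+v_{s'})$, so $\psi_s-\psi_{s'}=Q(s')/m_{s'}$. Hence $\sum_{t\ge1}Q(s_t)/m_{s_t}\le1/v_0$ on every path. Taking the $Q$-expectation gives \eqref{eq:energy}.

Conversely, assume \eqref{eq:energy}, and let $\mathcal{E}_s$ be the part of that sum over the strict descendants of $s$. Put $v_s=Q(s)^2/(m_s\mathcal{E}_s)$ if $Q(s)>0$, and $v_s=0$ otherwise. If $Q(s)>0$, the Cauchy--Schwarz inequality gives
\[
\sum_{s'\in s^+}m_{s'}\phi(v_{s'})=\sum_{s'\in s^+,\,Q(s')>0}\frac{Q(s')^2}{\mathcal{E}_{s'}+Q(s')^2/m_{s'}}\ge\frac{Q(s)^2}{\mathcal{E}_s}=m_sv_s.
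\]
Thus $v\le\Gamma v\le T1$, and iterating $\Gamma$ gives $\uv_0\ge v_0>0$.
\end{proof}

Without aggregate risk, the condition reduces to $\sum_tR_0\dotsm R_{t-1}/Y_t<\infty$. This is the series of \citet{Cass} evaluated at the lowest autarky interest rates.

\section{Robustness of the criterion}\label{sec:robust}

\subsection{Bewley model with aggregate and idiosyncratic shocks}\label{subsec:bewley}

In the standard heterogeneous-agent model, personal histories become arbitrarily rare and Assumption \ref{asmp:size} fails. We still obtain an exact criterion, and it is explicit.

\paragraph{Model}
The aggregate state $z$ follows a finite irreducible Markov chain with transition probabilities $\pi(z,z')$. Nodes are the histories of $z$ with positive probability. When $z$ moves to $z'$, the trend $Y$ and the dividend $D>0$ grow by the factors $G(z,z')>0$ and $G_d(z,z')>0$.

A unit mass of infinitely lived households have utility $\E\sum_t\beta^tu(c_t)$, where $\beta>0$, $u'(c)=c^{-\gamma}$, and $\gamma>0$. A household has an idiosyncratic state $e$ in a finite set and receives $y(e,z)Y_s>0$. Given the aggregate transition, $e$ moves to $e'$ with probability $\pi(e'\mid e,z,z')$, and population fractions equal probabilities. Initial asset holdings take finitely many values. This is a special case of \S\ref{subsec:model}, and equilibria are not required to be recursive.

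\begin{asmp}\label{asmp:markov}
\begin{enumerate}
\item There is $\delta>0$ such that every idiosyncratic state has population share at least $\delta$ at every node.
\item The matrix $(\beta\pi(z,z')G(z,z')^{1-\gamma})$ has spectral radius less than one.
\item There are $C_0\ge1$ and $\zeta\in(0,1)$ such that $d_{s'}\le C_0\zeta^{|s'|-|s|}d_s$ whenever $s'$ descends from $s$.
\end{enumerate}
\end{asmp}

Condition (ii) is the usual condition for finite utility. Condition (iii) is the counterpart of $G_d<G$. It says that dividends grow less than the economy over every cycle of the chain.

For a map $\sigma$ from aggregate to idiosyncratic states, define the matrix
\[
M_\sigma(z,z')\coloneqq\beta\pi(z,z')G_d(z,z')\sum_{e'}\pi(e'\mid\sigma(z),z,z')\left(\frac{G(z,z')y(e',z')}{y(\sigma(z),z)}\right)^{-\gamma}.
\]
Let $\rho$ be the largest spectral radius among these finitely many matrices.

\begin{thm}[Characterization of necessity in Bewley model]\label{thm:bewley}
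Under Assumption \ref{asmp:markov}, an equilibrium exists, and the following statements hold.
\begin{enumerate}
\item If $\rho\ge1$, every equilibrium is uniformly bubbly. Moreover, there is $\underline p>0$ such that $P_s\ge\underline pY_s$ at every node of every equilibrium. The same $\underline p$ serves for all $D_0\in(0,Y_0]$.
\item If $\rho<1$, a fundamental equilibrium exists.
\end{enumerate}
\end{thm}

The number $\rho$ is the long-run growth rate of discounted dividends when the most eager household discounts each period at its autarky rate. Without aggregate risk $\rho=G_d/R$, so that, given $G_d<G$, bubbles are necessary exactly when $R\le G_d$. The bound in (i) holds from date 0, however small the dividend.

\begin{exmp}
Suppose there is no aggregate risk, $\beta=0.96$, $\gamma=2$, and $G=1.02$. There are two income levels, both initially present. High earners lose half of their detrended income with probability $0.05$, and low earners recover with positive probability. Then $1/R=0.96\times1.02^{-2}\times(0.95+0.05\times4)$, so $R\approx0.942$. An asset with constant dividends is therefore bubbly in every equilibrium, and so is one whose dividends fall by five percent per period.
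\end{exmp}

\subsection{Other securities and unsecured credit}

Necessity does not rely on the asset being the only security. In the model of \S\ref{subsec:bewley}, let households also trade any securities in zero net supply. We require only that financial net worth, before and after trading, be at least $-bY_s$, and that a household can always buy extra shares of the asset and sell them in the next period. The case $b=0$ covers fully collateralized bonds and contingent claims, and $b>0$ allows unsecured debt. As before, households with the same history act alike.

\begin{prop}\label{prop:credit}
Let Assumption \ref{asmp:markov} hold and $\rho\ge1$. There is a constant $L$, independent of the set of securities, such that if $0\le b\le\min\{1,\rho-1\}/L$, then every equilibrium is uniformly bubbly and has $\inf_sP_s/Y_s>0$.
\end{prop}

We claim neither existence nor a converse for these general market structures.

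\section{Conclusion}

In exchange economies where non-negligible classes of households save through a long-lived asset, one scalar equation in primitives determines the set of equilibrium prices up to a constant factor. This is enough to decide whether bubbles are impossible, possible, or necessary, without solving for any allocation. In the Bewley model with aggregate shocks and a declining dividend share, necessity reduces to a spectral radius.

Our exact results use the fact that the economy without the asset is autarkic. With capital accumulation or substantial unsecured credit, that counterfactual has dynamics of its own, and we do not characterize necessity there.

\appendix

\section{Proofs}\label{sec:proof}

\subsection{Preliminaries}

We measure goods at node $s$ in units of $Y_s$, replacing $u_h(c)$ by $u_h(Y_sc)$. This preserves the assumptions and the numbers $k_h$, and makes $Y=1$, $P=p$, and $D=d$. For $h\in H_s$, write
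\begin{gather*}
a_h=p_sx_h,\qquad w_h=(p_s+d_s)x_{h^-},\qquad \nu_h=\mu_hy_h,\\
\lambda_h=u_h'(y_h),\qquad \Lambda_h=u_h'(c_h),\qquad \theta_h=\Lambda_h/\lambda_h.
\end{gather*}
Thus $c_h-y_h=w_h-a_h$. In sums over $h'\in h^+$, the node of $h'$ is denoted by $s'$. Let $\pos{x}=\max\{x,0\}$ and $\phi_L(x)=x/(1+Lx)$. Note that $L\phi_L(x)=\phi(Lx)$ and $\phi_L\circ\phi_{L'}=\phi_{L+L'}$.

An \emph{$N$-equilibrium} is an equilibrium of the economy that ends at date $N$, where all histories of date $N$ are made terminal and $p_s=0$ at that date. We allow the dividends at date $N$ to be raised. We denote by $\bar K$ a bound on $\sum_{H_s}\nu_h+d_s$, including any such increase, that is independent of $s$ and $N$.

In an equilibrium or $N$-equilibrium, varying $x_h$ alone gives, for nonterminal $h$,
\begin{equation}
\Lambda_hp_s\ge\sum_{h'\in h^+}\Lambda_{h'}(p_{s'}+d_{s'}),\quad\text{with equality if }x_h>0. \label{eq:euler}
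\end{equation}
In particular, $p_s+d_s>0$ at $s\ne0$ implies $p_{s^-}>0$, so the whole supply is carried into $s$. Therefore
\begin{equation}
\sum_{H_s}\mu_ha_h=p_s,\qquad\sum_{H_s}\mu_hw_h=p_s+d_s,\qquad\sum_{H_s}\mu_h(c_h-y_h)=d_s. \label{eq:agg}
\end{equation}
Of Assumptions \ref{asmp:u}--\ref{asmp:size}, the three lemmas in this subsection use only the first.

\begin{lem}\label{lem:scale}
An optimal plan satisfies $\Lambda_ha_h\le\sum_{j\succ h}\lambda_j\pos{c_j-y_j}$.
\end{lem}

\begin{proof}
Multiply $x_j$ by $1-\alpha$ for all $j\succeq h$, where $\alpha\in(0,1)$. Consumption rises by $\alpha a_h$ at $h$ and becomes $(1-\alpha)c_j+\alpha y_j$ at $j\succ h$. The utility loss at $j$ is at most $\alpha\lambda_j\pos{c_j-y_j}$. If the inequality failed, a small $\alpha$ would improve the plan.
\end{proof}

\begin{lem}\label{lem:finite}
An $N$-equilibrium exists.
\end{lem}

\begin{proof}
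Restrict $x_h$ to $[0,2/\mu_h]$ and $p_s$ to $[0,\bar p_s]$, where $\bar p_s=0$ at date $N$ and the other caps are chosen below. Let $X_s=\sum_{H_s}\mu_hx_h$. Consider the game in which an auctioneer at each node with $|s|<N$ maximizes $p_s(X_s-1)$, and each newborn household maximizes $\exp\sum u_h(c_h)$, extended by continuity, subject to $c\ge0$. Payoffs are continuous and quasi-concave in own actions. Feasible sets are nonempty, compact, and convex. They vary continuously with $p$, because $x=0$ makes all consumption strictly positive. Such a game has an equilibrium \citep{Debreu}. Consumption in it is positive because $u_h'(0+)=\infty$.

Suppose $X_s>1$ at some node, and take such a node of earliest date. Then $p_s=\bar p_s$, and summing budgets gives $\sum_{H_s}\mu_hc_h\le\bar K$. Hence $\Lambda_h\ge u_h'(\bar K/\mu_h)$ on $H_s$. The deviation in Lemma \ref{lem:scale} respects the caps, and $\pos{c_j-y_j}\le w_j$ is bounded in terms of the price cap at the node of $j$. Thus $\bar p_s\le\sum_{H_s}\mu_ha_h$ is at most a number that depends only on primitives and on the price caps at later dates. Choosing the caps backward in time to exceed these numbers gives a contradiction.

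Hence $X_s\le1$ everywhere, and $X_s<1$ forces $p_s=0$. The caps on holdings are slack, so by concavity they can be removed.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that for each newborn $h_0$ there is a summable sequence $(\tau_t)$ such that $\sum_{j\succeq h_0,\,|j|=t}\lambda_jc_j\le\tau_t$ whenever $c\ge0$ and $\sum_{H_s}\mu_hc_h\le\bar K$ for all $s$. Then any sequence of $N$-equilibria with $N\to\infty$ has a subsequence converging pointwise to an equilibrium.
\end{lem}

\begin{proof}
By Lemma \ref{lem:scale}, every $N$-equilibrium satisfies
\begin{equation}
\sum_{h\succeq h_0,\,|h|=n}\Lambda_ha_h\le\sum_{t>n}\tau_t. \label{eq:tvc}
\end{equation}
Fix $h$. Since $c_h\le\bar K/\mu_h$, the numbers $\Lambda_h$ are bounded away from zero as $N$ varies. By \eqref{eq:tvc}, each $a_h$ is bounded, and hence so is each $p_s$. If $c_h\le y_h/2$, then $a_h\ge y_h/2$, and \eqref{eq:tvc} bounds $\Lambda_h$ from above. Thus $c_h$ is bounded away from zero. Also $x_h\le1/\mu_h$. A diagonal subsequence converges, and its limit satisfies \eqref{eq:budget}, market clearing, \eqref{eq:euler}, and \eqref{eq:tvc}.

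For any other plan $\tilde c$, concavity and \eqref{eq:euler} give, with sums over $h\succeq h_0$,
\[
\sum_{|h|\le n}[u_h(\tilde c_h)-u_h(c_h)]\le\sum_{|h|\le n}\Lambda_h(\tilde c_h-c_h)\le\sum_{|h|=n}\Lambda_ha_h.
\]
The right-hand side tends to zero by \eqref{eq:tvc}, so the limit plans are optimal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}

We state the lower bound in a form that also applies in \S\ref{sec:robust}.

\begin{lem}[Lower bound]\label{lem:lower}
Let Assumption \ref{asmp:u} hold. Suppose that every nonterminal $h\in H_s$ and every $h'\in h^+$ satisfy
\begin{equation}
\sum_{s'\in s^+}k_h(s')\le K,\qquad \sum_{j\in H_s:\,k_j=k_h}\nu_j\ge\frac1K,\qquad \frac{\lambda_{h'}}{\lambda_hk_h(s')}\le K\frac{\nu_{h'}}{\nu_h}. \label{eq:thick}
\end{equation}
There is $L\ge1$, depending only on $K$, with the following property. Let $b\in[0,1/L]$. Suppose that prices $p\ge0$ and consumption satisfy the inequality in \eqref{eq:euler} on $H_s$, and that
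\begin{equation}
\begin{aligned}
\sum_{H_s}\mu_h\pos{y_h-c_h}&\le p_s+b,\\
\sum_{H_{s'}}\mu_h\pos{c_h-y_h}&\le\min\{p_{s'}+d_{s'}+b,K\}\quad\text{for }s'\in s^+.
\end{aligned}\label{eq:trade}
\end{equation}
Then $(\Gamma(Lp))_s\le(1+Lb)Lp_s$.
\end{lem}

\begin{proof}
Since $\phi(Lp+d)\le L\phi_L(p+d)$, it suffices to show for each nonterminal $h\in H_s$ that
\begin{equation}
\sum_{s'}k_h(s')\phi_L(p_{s'}+d_{s'})\le(1+Lb)p_s. \label{eq:goal}
\end{equation}
Take $L\ge8K^2$. The left-hand side is at most $K/L\le1/(8K)$, so we may assume $p_s<1/(8K)$. Then $2K(p_s+b)\le1/2$. Below, $C$ depends only on $K$ and may increase from line to line.

Let $J$ be the set of $j\in H_s$ with $k_j=k_h$ and $\pos{1-c_j/y_j}\le2K(p_s+b)$. By \eqref{eq:thick}, \eqref{eq:trade}, and Markov's inequality, $\nu(J)\coloneqq\sum_J\nu_j\ge1/(2K)$. For $j\in J$, Assumption \ref{asmp:u} gives $\theta_j\le(1-2K(p_s+b))^{-K}\le1+C(p_s+b)$. Divide \eqref{eq:euler} for $j$ by $\lambda_j$ and average over $J$ with weights $\nu_j/\nu(J)$. This gives
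\[
(1+C(p_s+b))p_s\ge\sum_{s'}k_h(s')(p_{s'}+d_{s'})\sum_{j'}\chi_{j'}\theta_{j'},\qquad \chi_{j'}\coloneqq\frac{\nu_j}{\nu(J)}\frac{\lambda_{j'}}{\lambda_jk_j(s')},
\]
where $j'$ ranges over the continuations at $s'$ of histories $j\in J$. For each $s'$, the weights $\chi_{j'}$ sum to one and satisfy $\chi_{j'}\le2K^2\nu_{j'}$. Now $\theta_{j'}\ge(1+\pos{c_{j'}/y_{j'}-1})^{-K}$, so Jensen's inequality and \eqref{eq:trade} yield
\[
\sum_{j'}\chi_{j'}\theta_{j'}\ge\left(1+2K^2\min\{p_{s'}+d_{s'}+b,K\}\right)^{-K}\ge\frac1{1+C(p_{s'}+d_{s'}+b)}.
\]
Fixing $C$, we obtain
\[
A\coloneqq\sum_{s'}k_h(s')\phi_C(p_{s'}+d_{s'})\le(1+Cb)^2(1+Cp_s)p_s.
\]
The function $\phi_{CK}$ is concave and vanishes at zero, and the weights $k_h(s')/K$ sum to at most one. Hence
\[
\sum_{s'}k_h(s')\phi_{C+CK}(p_{s'}+d_{s'})\le K\phi_{CK}(A/K)=\phi_C(A)\le(1+Cb)^2p_s.
\]
This gives \eqref{eq:goal} once $L\ge\max\{8K^2,C+CK,2C+C^2\}$.
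\end{proof}

For the rest of this subsection, Assumptions \ref{asmp:u}--\ref{asmp:size} hold. They give $1/K\le\nu_h\le K$ and $|H_s|\le K^2$. Since $\mu_{h'}\le\mu_h$, we have $y_{h'}\ge y_h/K^2$, so Assumption \ref{asmp:imp} gives $T1\le K^3$. We will raise date-$N$ dividends by at most $K^3$, and so we set $\bar K=K+K^3$.

\begin{lem}[Upper bound]\label{lem:upper}
There is $C$, depending only on $K$, such that every equilibrium admits a function $v^-$ with $p/C\le v^-\le p$ and $v^-\le\Gamma v^-$. The same holds for $N$-equilibria, where the last inequality applies at dates before $N$ and $\Gamma$ uses the dividends of the truncated economy.
\end{lem}

\begin{proof}
All constants in this proof are positive and depend only on $K$. The value of $C$ may change from line to line.

\emph{Step 1: a priori bounds.} Feasibility gives $c_h\le K\bar Ky_h$, so $\theta_h\ge1/C$. Lemma \ref{lem:scale} and Assumption \ref{asmp:imp} give $\theta_ha_h\le Cy_h$. Hence $a_h\le Cy_h$, $w_h\le Cy_h$, and $p_s\le C$. If $c_h\le y_h/2$, then $a_h\ge y_h/2$ and so $\theta_h\le C$. Otherwise $\theta_h\le2^K$. By Assumption \ref{asmp:u}, $\theta_h=(c_h/y_h)^{-\gamma_h}$ for some $\gamma_h\in[1/K,K]$. It follows that $\theta_h$ and $c_h/y_h$ lie in $[1/C,C]$, and that for some $\ell\ge1$,
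\begin{equation}
\text{both }|\theta_h-1|\text{ and }|1/\theta_h-1|\text{ lie between }\frac{|c_h-y_h|}{\ell y_h}\text{ and }\frac{\ell|c_h-y_h|}{y_h}. \label{eq:lin}
\end{equation}
By Assumption \ref{asmp:imp} again, there is $C_1\ge1$ with $\sum_{j\succ h}(\Lambda_j/\Lambda_h)y_j\le C_1y_h$. Define the following multiple of human wealth:
\[
I_h\coloneqq2\ell C_1\sum_{j\succeq h}\frac{\Lambda_j}{\Lambda_h}y_j.
\]
Then $y_h\le I_h\le Cy_h$, and
\begin{equation}
I_h=2\ell C_1y_h+\sum_{h'\in h^+}\frac{\Lambda_{h'}}{\Lambda_h}I_{h'}\ge\sum_{h'\in h^+}\frac{\Lambda_{h'}}{\Lambda_h}(I_{h'}+2\ell y_{h'}). \label{eq:I}
\end{equation}
Define the adjusted marginal utilities and their maximum by
\[
\hat\theta_h\coloneqq\theta_h\left(1+\frac{a_h}{I_h}\right),\qquad \Theta_s\coloneqq\max\left\{1,\max_{h\in H_s}\hat\theta_h\right\}\le C.
\]

\emph{Step 2: incoming wealth lowers marginal utility.} We claim that for some $\kappa>0$ and all $h\in H_s$,
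\begin{equation}
\theta_h\left(1+\frac{w_h}{I_h+2\ell y_h}\right)\le\frac{\Theta_s}{1+\kappa w_h/y_h}. \label{eq:step2}
\end{equation}
Drop the subscripts and let $\Delta=\Theta/\theta-1$. From $\Theta\ge\hat\theta$ we get $\Delta I\ge a\ge0$. We also have $\Delta\ell y\ge c-y$. This is trivial if $c\le y$, and otherwise it follows from $\Delta\ge1/\theta-1$ and \eqref{eq:lin}. Adding the two inequalities gives $\Delta(I+\ell y)\ge w$, that is, $\theta(1+w/(I+\ell y))\le\Theta$. Finally,
\[
\frac{1+w/(I+\ell y)}{1+w/(I+2\ell y)}=1+\frac{\ell yw}{(I+\ell y)(I+2\ell y+w)}\ge1+\kappa\frac wy,
\]
because $I,w\le Cy$. This proves \eqref{eq:step2}.

\emph{Step 3: an owner's Euler equation.} Let $h\in H_s$ own the share $\xi_h\coloneqq\mu_hx_h>0$ of the asset. By \eqref{eq:euler}, $a_h=\sum_{h'}(\Lambda_{h'}/\Lambda_h)w_{h'}$. The Cauchy--Schwarz inequality and \eqref{eq:I} give
\[
\frac{a_h^2}{I_h}\le\sum_{h'\in h^+}\frac{\Lambda_{h'}}{\Lambda_h}\frac{w_{h'}^2}{I_{h'}+2\ell y_{h'}}.
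\]
Add these two relations and multiply by $\theta_h/x_h$ to obtain
\[
\hat\theta_hp_s\le\sum_{h'\in h^+}\frac{\lambda_{h'}}{\lambda_h}(p_{s'}+d_{s'})\,\theta_{h'}\left(1+\frac{w_{h'}}{I_{h'}+2\ell y_{h'}}\right).
\]
Since $\mu_hy_{h'}\le K\nu_{h'}\le K^2$, we have $w_{h'}/y_{h'}\ge\xi_h(p_{s'}+d_{s'})/K^2$. Hence \eqref{eq:step2} implies
\begin{equation}
\hat\theta_hp_s\le\sum_{s'\in s^+}k_h(s')\frac{\Theta_{s'}(p_{s'}+d_{s'})}{1+\kappa K^{-2}\xi_h(p_{s'}+d_{s'})}. \label{eq:step3}
\end{equation}

\emph{Step 4: choice of the owner.} We claim that there is $\eta>0$ such that, whenever $p_s>0$, some $h\in H_s$ satisfies
\begin{equation}
\xi_h\ge\eta\qquad\text{and}\qquad\Theta_s\le(1+Cd_s)\hat\theta_h. \label{eq:step4}
\end{equation}
Let $\eta\le K^{-2}$. The constants $C$ in this step do not depend on $\eta$. If $\Theta_s=\hat\theta_h$ for some $h$ with $\xi_h\ge\eta$, we are done. Otherwise, either $\Theta_s=1$, or $\Theta_s=\hat\theta_j$ with $\xi_j<\eta$. In the latter case $\pos{y_j-c_j}\le a_j\le K\eta p_sy_j$. In both cases, \eqref{eq:lin}, $I_j\ge y_j$, and $p_s\le C$ give
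\[
\Theta_s\le1+C\eta p_s.
\]
All $\theta_h$ on $H_s$ are at most $\Theta_s$, so \eqref{eq:lin} gives $\sum_{H_s}\mu_h\pos{y_h-c_h}\le C\eta p_s$. By \eqref{eq:agg}, $\sum_{H_s}\mu_h\pos{c_h-y_h}\le d_s+C\eta p_s$. Using $\nu_h\ge1/K$ and \eqref{eq:lin} once more, every $h\in H_s$ satisfies
\[
1/\theta_h\le(1+Cd_s)(1+C\eta p_s).
\]
Now let $h$ have the largest share. Then $\xi_h\ge K^{-2}\ge\eta$ and $a_h/I_h\ge p_s/C$, so
\[
\frac{\Theta_s}{\hat\theta_h}\le(1+Cd_s)\frac{(1+C\eta p_s)^2}{1+p_s/C}.
\]
Since $p_s$ is bounded, the last fraction is at most one when $\eta$ is small enough. This proves \eqref{eq:step4}.

\emph{Step 5: conclusion.} Combine \eqref{eq:step3} and \eqref{eq:step4}, and use $\Theta\le C$. For some $\kappa'>0$,
\begin{equation}
\Theta_sp_s\le(1+Cd_s)\tilde p_s,\qquad\text{where }\tilde p\coloneqq T\phi_{\kappa'}(\Theta(p+d)). \label{eq:step5}
\end{equation}
This is trivial if $p_s=0$. At date $N$ of a truncated economy, set $\tilde p=0$. By \eqref{eq:step5}, $p\le C\tilde p$. By \eqref{eq:euler} and Step 1, $\tilde p\le CT(p+d)\le Cp$. In particular $\tilde p$ is bounded, so \eqref{eq:step5} gives $\Theta(p+d)\le\tilde p+C_2d$ for some $C_2$. Choose $\epsilon\le\min\{\kappa',1/C_2\}$ small enough that $v^-\coloneqq\epsilon\tilde p\le p$. Then
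\[
v^-\le\epsilon T\phi_\epsilon(\tilde p+C_2d)=T\phi(v^-+\epsilon C_2d)\le\Gamma v^-.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Condition \eqref{eq:thick} holds with $\bar K$ in place of $K$, since $T1\le K^3$, $\nu_h\ge1/K$, and $\lambda_{h'}/(\lambda_hk_h(s'))\le1\le K^2\nu_{h'}/\nu_h$. By \eqref{eq:agg}, so does \eqref{eq:trade} with $b=0$. Lemma \ref{lem:lower} therefore gives $\Gamma(Lp)\le Lp$ in every equilibrium, and at dates before $N$ in every $N$-equilibrium.

(i) Take $v^-$ from Lemma \ref{lem:upper}. Since $v^-\le\Gamma v^-$ and $v^-\le Lp$, the iterates $\Gamma^nv^-$ increase and stay below $Lp$. Their limit $v$ solves \eqref{eq:aut} and satisfies $p/C\le v\le Lp$.

(ii) Let $v$ solve \eqref{eq:aut}, so that $v\le K^3$. By Lemma \ref{lem:finite}, there is an $N$-equilibrium $p^N$ with date-$N$ dividends $d_s+v_s$. The function equal to $v$ before date $N$ and to zero at date $N$ solves the autarky equation of this truncated economy. Both $v^-$ and $Lp^N$ vanish at date $N$, so backward induction gives $p^N/C\le v^-\le v\le Lp^N$ at all earlier dates. The hypothesis of Lemma \ref{lem:limit} follows from $c_j\le K\bar Ky_j$ and Assumption \ref{asmp:imp}. A limit of these $N$-equilibria is the required equilibrium.
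\end{proof}

\subsection{Proof of Theorem \ref{thm:bewley} and Proposition \ref{prop:credit}}

In this subsection, constants may depend on the primitives, but not on the node, the horizon, or the equilibrium. Let $\underline y$ and $\bar y$ be the least and greatest values of $y(e,z)$, and let $B_s$ be the product of $\beta\pi G^{1-\gamma}$ over the transitions leading to $s$. Up to a positive factor for each household and additive constants, $u_h(c)=B_s\mu_hu(c)$ for $h\in H_s$. Resources are bounded by $\bar K=\bar y+C_0d_0$. Thus feasibility and Assumption \ref{asmp:markov}(ii) give
\begin{equation}
\sum_{h\in H_s}\sum_{j\succeq h}\lambda_jc_j\le\underline y^{-\gamma}\bar K\sum_{s'\succeq s}B_{s'}\le CB_s. \label{eq:value}
\end{equation}
Lemma \ref{lem:limit} applies with $\tau_t=\underline y^{-\gamma}\bar K\sum_{|s|=t}B_s$, so an equilibrium exists.

Condition \eqref{eq:thick} holds for a large enough $K$. The first inequality holds because there are finitely many states. The second holds because histories with the same current state $e$ have the same $k_h$. For the third, both $\lambda_{h'}/(\lambda_hk_h(s'))$ and $\nu_{h'}/\nu_h$ lie within a constant factor of $\pi(e'\mid e,z,z')$.

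\begin{lem}\label{lem:perron}
There is a strictly positive vector $f$ such that $F_s\coloneqq d_sf(z_s)$ satisfies $TF=\rho F$, where $z_s$ is the aggregate state at $s$.
\end{lem}

\begin{proof}
Every $M_\sigma$ is irreducible. Let $f$ be the Perron vector of one with spectral radius $\rho$. Choose $\sigma'(z)$ to maximize $(M_{\sigma'}f)(z)$ for each $z$. Then $M_{\sigma'}f\ge\rho f$. If any of these inequalities were strict, multiplying by the positive left Perron vector of $M_{\sigma'}$ would show that its spectral radius exceeds $\rho$. Hence $(TF)_s=d_s(M_{\sigma'}f)(z_s)=\rho F_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bewley}(i) and Proposition \ref{prop:credit}]
In the setting of the proposition, let $w_h,a_h\ge-b$ denote net worth before and after trading. We still have $c_h-y_h=w_h-a_h$ and \eqref{eq:agg}. Since $\pos{y_h-c_h}\le a_h+b$ and $\pos{c_h-y_h}\le w_h+b$, condition \eqref{eq:trade} holds when $K\ge\bar K$. The inequality in \eqref{eq:euler} holds because extra shares can be bought. Take $L$ from Lemma \ref{lem:lower}. The hypothesis on $b$ gives $b\le1/L$ and $1+Lb\le\rho$, and for the theorem $b=0$. In both cases $v\coloneqq Lp$ satisfies $v\ge\rho^{-1}\Gamma v$.

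Fix a node $r$ and rescale $F$ so that $F_r=1$. By Assumption \ref{asmp:markov}(iii), $F_s\le C_3\zeta^n$ at the descendants $s$ of $r$ that lie $n$ periods ahead, where $C_3=C_0\max f/\min f$. Also $d\ge\kappa F$ for some $\kappa>0$, which may depend on $r$. Let $\alpha_n$ be the minimum of $v_s/F_s$ over these descendants. At descendants $n+1$ periods ahead,
\[
\phi(v+d)\ge\phi((\alpha_{n+1}+\kappa)F)\ge\frac{\alpha_{n+1}+\kappa}{1+(\alpha_{n+1}+\kappa)C_3\zeta^{n+1}}F.
\]
Applying $\rho^{-1}T$ and Lemma \ref{lem:perron} shows that $\alpha_n>0$ and
\begin{equation}
\frac1{\alpha_n}\le\frac1{\alpha_{n+1}+\kappa}+C_3\zeta^{n+1}. \label{eq:alpha}
\end{equation}
Taking upper limits gives $\liminf\alpha_n\ge\liminf\alpha_n+\kappa$, so $\alpha_n\to\infty$. Now drop $\kappa$ from \eqref{eq:alpha} and sum over $n$. This yields
\[
Lp_r=\alpha_0\ge\frac{1-\zeta}{C_3\zeta}.
\]
The bound does not depend on $r$, and it depends on $D_0$ only through an upper bound on $d_0$. Since $d_s\le C_0\zeta^{|s|}d_0$, the sum of dividend yields is bounded across paths. By Lemma \ref{lem:bubble}, the price is uniformly bubbly.
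\end{proof}

For the converse we use $N$-equilibria with the original dividends.

\begin{lem}\label{lem:theta}
There is $C$ such that $\theta_h\le C$ at all histories of all $N$-equilibria.
\end{lem}

\begin{proof}
For $h\in H_s$, define the continuation gain over autarky,
\[
U_h\coloneqq\frac1{B_s\mu_h}\sum_{j\succeq h}[u_j(c_j)-u_j(y_j)]\le\frac1{B_s\mu_h}\sum_{j\succeq h}\lambda_jc_j.
\]
Fix $h\in H_s$. We may assume $c_h\le y_h/2$, so that $\alpha\coloneqq y_h/(2a_h)\le1$. By \eqref{eq:value} and Assumption \ref{asmp:markov}(i), some $h^*\in H_s$ with the same current state as $h$ has $U_{h^*}\le C/\delta$.

The two histories face the same future. Hence $h^*$ could hold $\alpha$ times the positions of $h$ from node $s$ on. It would consume at least $y_h/2$ now, and $y_j+\alpha(c_j-y_j)$ at the counterpart of each $j\succ h$. By concavity,
\[
u_j(y_j+\alpha(c_j-y_j))-u_j(y_j)\ge\alpha[u_j(c_j)-u_j(y_j)]\ge\alpha\Lambda_j(c_j-y_j).
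\]
Since the horizon is finite, \eqref{eq:euler} telescopes to $\sum_{j\succ h}\Lambda_j(c_j-y_j)=\Lambda_ha_h$. Optimality for $h^*$ therefore gives
\[
C/\delta\ge U_{h^*}\ge u(y_h/2)-u(y_h)+\tfrac12y_hu'(c_h),
\]
which bounds $u'(c_h)$ and hence $\theta_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bewley}(ii)]
The danger is the one seen in \S\ref{subsec:rentier}: a few very rich owners who live on dividends could inflate the price. We show that such owners cannot emerge while the dividend yield stays low.

Let $p$ be an equilibrium obtained as a limit of $N$-equilibria $p^N$. It is positive by \eqref{eq:euler}. By Lemma \ref{lem:bubble}, it suffices to show that $d/p$ does not tend to zero along any path. Suppose it does along $(s_t)$.

Put $\zeta_1=(1+\zeta)/2$ and $A=1+C_0\bar y/(1-\zeta_1)$. Since $\rho<1$, we can choose $\epsilon>0$ with
\begin{equation}
(1+\epsilon)\zeta\le\zeta_1,\qquad(1+\epsilon)(1+A\epsilon/\underline y)^\gamma\le1/\rho. \label{eq:eps}
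\end{equation}
Choose $n_0$ such that $d_{s_t}<\epsilon p_{s_t}$ for all $t>n_0$, and write $r=s_{n_0}$. Let $n>n_0$ be any date late enough that $C_0\zeta_1^{n-n_0}d_r\le\epsilon\min_{H_r}\mu_h$. For large $N$ in the subsequence, $d_{s_t}\le\epsilon p^N_{s_t}$ for $n_0<t\le n$. Fix such an $N$-equilibrium. Call a node $s\succeq s_n$ \emph{live} if $d\le\epsilon p^N$ at all nodes from $s_n$ to $s$. The node $s_n$ is live, and no node of date $N$ is.

Let $\bar x_s=\max_{H_s}x_h$. At a node with $d_s\le\epsilon p^N_s$, the budget constraint gives $\bar x_s\le(1+\epsilon)\bar x_{s^-}+\epsilon\bar y/d_s$. Iterate from $r$, using $\bar x_r\le1/\min_{H_r}\mu_h$ and Assumption \ref{asmp:markov}(iii). At every live node we obtain
\begin{equation}
d_s\bar x_s\le C_0\zeta_1^{|s|-n_0}d_r\bar x_r+\frac{C_0\bar y\epsilon}{1-\zeta_1}\le A\epsilon. \label{eq:rentier}
\end{equation}

At a live node the price is positive, so $\sum_{H_s}\mu_hx_h=1\ge\sum_{H_s}\mu_hx_{h^-}$. Hence some $h$ has $x_h>0$ and $x_h\ge x_{h^-}$. By \eqref{eq:rentier}, it consumes at most $y_h+A\epsilon$, so $\theta_h\ge(1+A\epsilon/\underline y)^{-\gamma}$. Now let $\Theta_s=\max\{1,\max_{H_s}\theta_h\}$. If $\Theta_s>1$, the history attaining it has $c_h<y_h$ and so holds the asset. In either case, some $h$ with $x_h>0$ satisfies $\Theta_s\le(1+A\epsilon/\underline y)^\gamma\theta_h$.

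Put $W=\Theta(p^N+d)$. The Euler equality of this household gives $\theta_hp^N_s\le(TW)_s$. Together with $d_s\le\epsilon p^N_s$ and \eqref{eq:eps}, this yields
\[
W_s\le\rho^{-1}(TW)_s\qquad\text{at every live node.}
\]
If a successor of a live node is not live, it has $p^N<d/\epsilon$. Lemma \ref{lem:theta} then gives $W\le A'F$ there, with $F$ as in Lemma \ref{lem:perron} and $A'$ independent of $n$ and $N$. Since $TF=\rho F$, backward induction extends $W\le A'F$ to all live nodes. In particular, $p^N_{s_n}\le A'F_{s_n}$. Letting $N\to\infty$, we get $p_{s_n}\le A'(\max f)d_{s_n}$ for all large $n$. This contradicts $d_{s_n}/p_{s_n}\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aiyagari and Peled(1991)]{AP}
Aiyagari, S.~R. and D.~Peled (1991). Dominant root characterization of Pareto optimality and the existence of optimal equilibria in stochastic overlapping generations models. \emph{Journal of Economic Theory} 54, 69--83.

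\bibitem[Balasko and Shell(1980)]{BS}
Balasko, Y. and K.~Shell (1980). The overlapping-generations model, I: The case of pure exchange without money. \emph{Journal of Economic Theory} 23, 281--306.

\bibitem[Bewley(1980)]{Bewley}
Bewley, T. (1980). The optimum quantity of money. In J.~H. Kareken and N.~Wallace (eds.), \emph{Models of Monetary Economies}. Federal Reserve Bank of Minneapolis.

\bibitem[Bloise and Citanna(2019)]{BC}
Bloise, G. and A.~Citanna (2019). Asset shortages, liquidity and speculative bubbles. \emph{Journal of Economic Theory} 183, 952--990.

\bibitem[Bloise and Reichlin(2011)]{BR}
Bloise, G. and P.~Reichlin (2011). Asset prices, debt constraints and inefficiency. \emph{Journal of Economic Theory} 146, 1520--1546.

\bibitem[Bosi et~al.(2022)]{BLP22}
Bosi, S., C.~Le~Van, and N.-S. Pham (2022). Real indeterminacy and dynamics of asset price bubbles in general equilibrium. \emph{Journal of Mathematical Economics} 100, 102651.

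\bibitem[Bosi et~al.(2026)]{BLP26}
Bosi, S., C.~Le~Van, and N.-S. Pham (2026). To bubble or not to bubble: Asset price dynamics and optimality in OLG economies. arXiv:2508.03230.

\bibitem[Cass(1972)]{Cass}
Cass, D. (1972). On capital overaccumulation in the aggregative, neoclassical model of economic growth: A complete characterization. \emph{Journal of Economic Theory} 4, 200--223.

\bibitem[Chattopadhyay and Gottardi(1999)]{CG}
Chattopadhyay, S. and P.~Gottardi (1999). Stochastic OLG models, market structure, and optimality. \emph{Journal of Economic Theory} 89, 21--67.

\bibitem[Debreu(1952)]{Debreu}
Debreu, G. (1952). A social equilibrium existence theorem. \emph{Proceedings of the National Academy of Sciences} 38, 886--893.

\bibitem[Harrison and Kreps(1978)]{HarrisonKreps}
Harrison, J.~M. and D.~M. Kreps (1978). Speculative investor behavior in a stock market with heterogeneous expectations. \emph{Quarterly Journal of Economics} 92, 323--336.

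\bibitem[Hirano et~al.(2026)]{HJT}
Hirano, T., R.~Jinnai, and A.~A. Toda (2026). Leverage, endogenous unbalanced growth, and asset price bubbles. arXiv:2211.13100.

\bibitem[Hirano and Kishi(2026)]{HK}
Hirano, T. and K.~Kishi (2026). AI booms or AI bubbles: Uncertainty about who gains from AI. arXiv:2612.24388.

\bibitem[Hirano and Toda(2025a)]{HT}
Hirano, T. and A.~A. Toda (2025a). Bubble necessity theorem. \emph{Journal of Political Economy} 133, 111--145. arXiv:2305.08268.

\bibitem[Hirano and Toda(2025b)]{HTland}
Hirano, T. and A.~A. Toda (2025b). Unbalanced growth and land overvaluation. \emph{Proceedings of the National Academy of Sciences} 122.

\bibitem[Howard and Matheson(1972)]{HM}
Howard, R.~A. and J.~E. Matheson (1972). Risk-sensitive Markov decision processes. \emph{Management Science} 18, 356--369.

\bibitem[Kocherlakota(1992)]{Kocherlakota}
Kocherlakota, N.~R. (1992). Bubbles and constraints on debt accumulation. \emph{Journal of Economic Theory} 57, 245--256.

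\bibitem[Krusell et~al.(2011)]{KMS}
Krusell, P., T.~Mukoyama, and A.~A. Smith, Jr. (2011). Asset prices in a Huggett economy. \emph{Journal of Economic Theory} 146, 812--844.

\bibitem[Lyons(1983)]{Lyons}
Lyons, T. (1983). A simple criterion for transience of a reversible Markov chain. \emph{Annals of Probability} 11, 393--402.

\bibitem[Montrucchio(2004)]{Montrucchio}
Montrucchio, L. (2004). Cass transversality condition and sequential asset bubbles. \emph{Economic Theory} 24, 645--663.

\bibitem[Pham and Toda(2026a)]{PTa}
Pham, N.-S. and A.~A. Toda (2026a). Comment on ``Asset bubbles and overlapping generations''. arXiv:2507.12477.

\bibitem[Pham and Toda(2026b)]{PTb}
Pham, N.-S. and A.~A. Toda (2026b). Global characterization of equilibria in Tirole's (1985) model with a dividend-paying asset. arXiv:2501.16560.

\bibitem[Samuelson(1958)]{Samuelson}
Samuelson, P.~A. (1958). An exact consumption-loan model of interest with or without the social contrivance of money. \emph{Journal of Political Economy} 66, 467--482.

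\bibitem[Santos and Woodford(1997)]{SW}
Santos, M.~S. and M.~Woodford (1997). Rational asset pricing bubbles. \emph{Econometrica} 65, 19--57.

\bibitem[Tirole(1985)]{Tirole}
Tirole, J. (1985). Asset bubbles and overlapping generations. \emph{Econometrica} 53, 1499--1528.

\bibitem[Wilson(1981)]{Wilson}
Wilson, C.~A. (1981). Equilibrium in dynamic models with an infinity of agents. \emph{Journal of Economic Theory} 24, 95--111.

\end{thebibliography}

\end{document}
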